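\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage[margin=2cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{question}[prop]{Question}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\setlist[enumerate]{leftmargin=25pt,itemsep=0pt,topsep=2pt}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

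\begin{document}
\title{Solvable covers of almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of solvable subgroups needed to cover a finite almost simple group is at most an absolute constant times the largest number of elements that pairwise generate non-solvable subgroups. We also find the common order of magnitude of these two numbers for every almost simple group. For $S_n$ and $A_n$ it is given by a sum over partitions of $n$ into primes, and it depends on the distance from $n$ to the preceding prime. For a socle of Lie type over $\F_q$, with rank $r$ and $N$ positive roots, it is $q^{2N}/r$ or $q^{2N}/\sqrt r$.

For simple groups of Lie type we show further that the two numbers are asymptotically equal as $q\to\infty$, uniformly in the rank. For alternating groups their ratio has no limit.
\end{abstract}

\maketitle

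\section{Introduction}

This paper determines, up to an absolute constant factor, how many solvable subgroups it takes to cover a finite almost simple group. We show that the answer is always accounted for by a set of elements no two of which lie in a common solvable subgroup.

Let $G$ be a finite group. A \emph{solvable cover} of $G$ is a family of solvable subgroups whose union is $G$, and we write $\Sigma_S(G)$ for the least size of such a family. A \emph{non-solvable subset} of $G$ is a subset in which any two distinct elements generate a non-solvable group, and we write $\sigma_S(G)$ for the greatest size of such a subset. A solvable subgroup meets a non-solvable subset at most once, so $\sigma_S(G)\leq\Sigma_S(G)$. Thompson's theorem \cite{thompson} that solvability is detected by pairs of elements says that $\sigma_S(G)=1$ only if $\Sigma_S(G)=1$.

Gill, Kimeu and Short \cite{GKS} studied the corresponding numbers for nilpotent subgroups. They proved that these are equal for $S_n$, asked for which almost simple groups they are equal, and raised the same question for solvable covers, on which they found no literature. In the solvable case equality already fails for $A_5$. Our main result is that it never fails by more than a bounded factor.

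\begin{thm}\label{t: main}
There is an absolute constant $C$ such that $\Sigma_S(G)\leq C\sigma_S(G)$ for every finite almost simple group $G$.
\end{thm}

In other words, if any $k+1$ elements of an almost simple group include two that generate a solvable subgroup, then the group is a union of at most $Ck$ solvable subgroups. We prove this by estimating both numbers for all almost simple groups. Throughout, $f\ll g$ means $f=O(g)$, and $f\asymp g$ means $f\ll g\ll f$. Implied constants are absolute unless a subscript says otherwise.

We start with symmetric and alternating groups. A \emph{prime partition} is a partition each of whose parts is $1$ or a prime. Put $\omega(1)=1/2$ and $\omega(p)=1/(p(p-1))$ for $p$ prime. The \emph{weight} $\omega(\lambda)$ of a prime partition $\lambda$ is the product of the values of $\omega$ on its parts, counted with multiplicity. A prime partition is \emph{admissible} unless its parts include both $1$ and a Mersenne prime. For $G=S_n$ or $A_n$, let $Q(G)$ be the total weight of the admissible prime partitions that are cycle types of elements of $G$.

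\begin{thm}\label{t: sym}
If $G=S_n$ or $A_n$, where $n\geq5$, then $\Sigma_S(G)\asymp\sigma_S(G)\asymp n!\,Q(G)$.
\end{thm}

The size of $Q(G)$ is tied to the gaps between primes.

\begin{cor}\label{c: gaps}
Let $G=S_n$ or $A_n$, where $n\geq 5$. Let $p$ be the largest prime not exceeding $n$, and let $d=n-p+1$. Then
\[
\frac{n!}{n^{14/5}}\ll\Sigma_S(G)\ll\frac{(n-2)!}{d}.
\]
Also $\Sigma_S(G)\gg (n-2)!/d^3$, except possibly when $p$ is a Mersenne prime and $d\in\{2,3\}$. Finally, $\Sigma_S(S_n)=(n-2)!\,n^{o(1)}$ as $n\to\infty$ if and only if the gaps between consecutive primes up to $n$ are at most $n^{o(1)}$.
\end{cor}

Next let $G_0$ be a simple group of Lie type. We write $G_0=O^{p'}(\bG^F)$, where $\bG$ is a simple algebraic group of adjoint type in characteristic $p$ and $F$ is a Steinberg endomorphism. Let $r$ be the rank of $\bG$, let $N$ be the number of positive roots, and let $W$ be the Weyl group. On the real span of the roots, $F$ acts as $q\phi$, where $q>1$ and $\phi$ is an isometry of finite order. Thus $q^N$ is the order of a Sylow $p$-subgroup of $G_0$. (For Suzuki and Ree groups, $q$ is the square root of the field size.) An element of the coset $W\phi$ is \emph{elliptic} if it fixes no non-zero vector. Let $\varepsilon$ be the proportion of elements of $W\phi$ that are elliptic.

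\begin{thm}\label{t: simple}
For simple groups $G_0$ of Lie type we have $\Sigma_S(G_0)\asymp\sigma_S(G_0)\asymp\varepsilon q^{2N}$. Moreover, both $\Sigma_S(G_0)$ and $\sigma_S(G_0)$ are equal to $(1+o(1))\,\varepsilon q^{2N}$ as $q\to\infty$, uniformly in the rank.
\end{thm}

The values of $\varepsilon$ for the classical groups are listed in Table~\ref{table1}.

\begin{table}[ht]
\begin{tabular}{p{5cm}p{4cm}p{3.2cm}}
$G_0$ & $\varepsilon$ & order of $\Sigma_S(G_0)$\\
\hline\\[-8pt]
$\PSL_{r+1}(q)$ & $1/(r+1)$ & $q^{2N}/r$\\[2pt]
$\mathrm{PSU}_{r+1}(q)$ & $\gamma_{\lfloor (r+1)/2\rfloor}$ & $q^{2N}/\sqrt r$\\[2pt]
$\mathrm{PSp}_{2r}(q)$, $\Omega_{2r+1}(q)$ & $\gamma_r$ & $q^{2N}/\sqrt r$\\[2pt]
$\mathrm{P\Omega}^{\pm}_{2r}(q)$ & $\gamma_r\,(1\mp 1/(2r-1))$ & $q^{2N}/\sqrt r$\\[6pt]
\end{tabular}
\caption{The simple classical groups. Here $\gamma_k=4^{-k}\binom{2k}{k}$.}
\label{table1}
\end{table}

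Outer automorphisms change the order of magnitude in just one situation, namely when the socle is linear and the group contains a correlation.

\begin{thm}\label{t: almost}
Let $G$ be an almost simple group with socle $G_0$ of Lie type. Then
\[
\Sigma_S(G)\asymp\sigma_S(G)\asymp
\begin{cases}
q^{2N}/r, & \text{if $\PSL_{r+1}(q)\leq G\leq\PGaL_{r+1}(q)$},\\
q^{2N}/\sqrt r, & \text{otherwise}.
\end{cases}
\]
\end{thm}

In Section~\ref{s: sym} we prove Theorem~\ref{t: sym} and Corollary~\ref{c: gaps}. We also show there that $\Sigma_S(A_n)/\sigma_S(A_n)$ has both $1$ and $5/4$ as limit points (Proposition~\ref{p: limit}), so the constant $C$ cannot be replaced by $1+o(1)$. Section~\ref{s: lie} contains the proof of Theorem~\ref{t: simple}, and Section~\ref{s: almost} the proofs of Theorems~\ref{t: almost} and~\ref{t: main}. In Section~\ref{s: other} we compare these results with earlier work. The classification of finite simple groups is used only to deduce Theorem~\ref{t: main} from the other theorems.

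\section{Solvable covers of symmetric and alternating groups}\label{s: sym}

We use the following elementary facts throughout. Neither $\Sigma_S$ nor $\sigma_S$ increases on passing to a subgroup, and neither changes on factoring out a solvable normal subgroup. Also $\Sigma_S(G\times H)\leq\Sigma_S(G)\Sigma_S(H)$.

We write $[x^n]B$ for the coefficient of $x^n$ in a power series $B$. For $\alpha\geq0$, let $\cA_\alpha$ be the set of real power series $B=\sum b_mx^m$ for which
\[
\|B\|_\alpha=\sum_{m\geq0}|b_m|(1+m)^\alpha
\]
is finite. Since $1+m+m'\leq(1+m)(1+m')$, this is a Banach algebra. In particular, it is closed under $\exp$, and a product $\prod B_j$ converges in $\cA_\alpha$ whenever $\sum\|B_j-1\|_\alpha$ is finite.

The first two lemmas explain why primes, and Mersenne primes in particular, appear in Theorem~\ref{t: sym}.

\begin{lem}\label{l: cycles}
Let $H$ be a solvable transitive subgroup of $S_d$ generated by cycles of odd prime length, one of which has length $p$. Then either $|H|=d=p$, or $d=p+1$ and $p$ is a Mersenne prime.
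\end{lem}

\begin{proof}
A cycle of prime length cannot move a block of a non-trivial block system, since it would then move too many points. As $H$ is transitive, it is therefore primitive. So $H$ is an affine group, and $d=\ell^a$ for some prime $\ell$. The fixed points of an affine map, if there are any, form an affine subspace. Hence $p=\ell^a$ or $p=\ell^a-\ell^b$ with $0\leq b<a$. Since $p$ is an odd prime, the second possibility forces $b=0$ and $\ell=2$. If $d=p$, then the same argument shows that every generating cycle has length $p$. As $H\leq\AGL_1(p)$, we then have $|H|=p$.
\end{proof}

\begin{lem}\label{l: overlap}
Let $H$ be a solvable subgroup of $S_n$, and let $c,c'\in H$ be cycles of odd prime length whose supports meet. Suppose that the length of $c$ is not a Mersenne prime, or that $c$ is a power of an element $g\in H$ with no fixed points. Then $\langle c\rangle=\langle c'\rangle$.
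\end{lem}

\begin{proof}
Suppose not, and let $O$ be the support of $c$. By Lemma~\ref{l: cycles}, $|O|$ is a Mersenne prime and $\langle c,c'\rangle$ has support $O\cup\{\alpha\}$ for some point $\alpha\notin O$. The element $g$ preserves $O$ and moves $\alpha$. So $\langle c,c',g^{-1}c'g\rangle$ is transitive on its support $O\cup\{\alpha,\alpha^g\}$, which has $|O|+2$ points. This contradicts Lemma~\ref{l: cycles}.
\end{proof}

In the other direction, cycles of composite length are cheap to cover, as are cycles of Mersenne length that are accompanied by a fixed point.

\begin{lem}\label{l: cheap}\leavevmode
\begin{enumerate}
\item If $t$ is composite, then the $t$-cycles of $S_t$ can be covered by at most $t!\,2^{-\sqrt t}$ solvable subgroups.
\item If $p=t-1$ is a Mersenne prime, then the $p$-cycles of $S_t$ can be covered by $O(t!\,t^{-3}\log t)$ solvable subgroups.
\end{enumerate}
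\end{lem}

\begin{proof}
For (i), write $t=ab$ with $2\leq a\leq b$. The group $C_a\wr C_b$ contains a $t$-cycle and has order at least $2^{\sqrt t}$, so we can use its conjugates.

For (ii), we use a standard covering argument (compare \cite{lovasz}). The group $S_t$ has $Z=t!\,\omega(p)$ subgroups of order $p$, all conjugate, and $\AGL_1(t)$ contains $t$ of them. Choose $\lceil (Z\log t)/t\rceil$ conjugates of $\AGL_1(t)$ independently at random. A given subgroup of order $p$ lies in none of them with probability at most $1/t$. So some choice misses at most $Z/t$ subgroups of order $p$, and we add these to the cover.
\end{proof}

Define $w_1=1$, $w_p=\omega(p)$ for $p$ prime, and $w_t=2^{-\sqrt t}$ for $t$ composite. Then the $t$-cycles of $S_t$ can be covered by at most $t!\,w_t$ solvable subgroups, for every $t$. By first choosing the orbits and then taking direct products, we see that the elements of $S_n$ with $m_t$ cycles of each length $t$ can be covered by at most
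\begin{equation}\label{e: type}
n!\prod_t \frac{w_t^{m_t}}{m_t!}
\end{equation}
solvable subgroups. Hence
\begin{equation}\label{e: E}
\Sigma_S(S_n)\leq n!\,e_n,\qquad\text{where}\quad E(x)=\sum_{n\geq0}e_nx^n=\exp\Big(\sum_{t\geq1}w_tx^t\Big).
\end{equation}

The main difficulty is that $Q(G)$ fluctuates with $n$, so it is not clear that the cheap cycles can be ignored. We need to show that a shift of $n$ by $m$ cannot make up for the factor $m^{-3}\log m$ in Lemma~\ref{l: cheap}(ii). For this we use two theorems on primes in short intervals, in the following weakened forms.
\begin{enumerate}
\item[(a)] (Huxley \cite{huxley}) For large $m$, the interval $[m-m^{3/5},m]$ contains $\gg m^{3/5}/\log m$ primes.
\item[(b)] (Jia \cite{jia}) For all but $O(y/\log^2y)$ positive integers $k\leq y$, there is a prime $p$ with $3\leq k-p\leq k^{1/16}$.
\end{enumerate}

Call a prime partition \emph{pure} if it has no part $1$ and an even number of parts $2$. Let $R_n$ be the total weight of the pure partitions of $n$, with $R_0=1$ and $R_n=0$ for $n<0$, so that
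\[
R(x)=\sum_{n\geq0}R_nx^n=\frac1{1-x^4/4}\prod_{p\text{ odd}}\frac1{1-\omega(p)x^p}.
\]
Every integer $m\geq3$ has a pure partition. A pure partition is admissible and is the cycle type of an even permutation, so $R_n\leq Q(A_n)\leq Q(S_n)$.

\begin{lem}\label{l: shift}
We have $R_{n-m}\ll m^{14/5}R_n$ whenever $3\leq m\leq n$.
\end{lem}

\begin{proof}
First we show that there is a constant $c>0$ such that every $m\geq3$ has a pure partition $\nu_m$ of weight at least $cm^{-5}$. We choose $c$ to deal with small $m$. For large $m$, fact (a) gives a prime $p$ with $3\leq m-p\leq m^{3/5}$. By induction, adding the part $p$ to $\nu_{m-p}$ gives a partition of weight at least $m^{-2}\cdot cm^{-3}$, as required. Adding the parts of $\nu_m$ to the pure partitions of $n-m$, we deduce that
\begin{equation}\label{e: crude}
R_{n-m}\ll m^5R_n\qquad(m\geq3).
\end{equation}
In particular, we may assume that $m$ is large.

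Let $y=m^{3/5}$. By (a) and (b), there are $\gg y/\log y$ primes $p\in[m-y,m]$ for which there is an odd prime $p'$ with $3\leq m-p-p'\leq y^{1/16}$. For each such $p$, let $\mu_p$ be the partition of $m$ formed by adding $p$ and one such $p'$ to $\nu_{m-p-p'}$. Then
\[
\sum_p\omega(\mu_p)\gg\frac{y}{\log y}\cdot m^{-2}y^{-2}y^{-5/16}\gg\frac{m^{-2-63/80}}{\log m}\gg m^{-14/5}.
\]
For a pure partition $\lambda$ of $n$, let $K(\lambda)$ be the number of different primes in $(m/2,m]$ that are parts of $\lambda$. There are at most $K(\lambda)$ ways to obtain $\lambda$ by choosing $p$ and adding the parts of $\mu_p$ to a pure partition of $n-m$. Since $K\leq4+\binom K5$ for all integers $K\geq0$, it follows that
\[
m^{-14/5}R_{n-m}\ll\sum_\lambda K(\lambda)\omega(\lambda)
\leq4R_n+\sum_{m/2<p_1<\dots<p_5\leq m}\omega(p_1)\dotsm\omega(p_5)\,R_{n-p_1-\dots-p_5}.
\]
By \eqref{e: crude}, each factor $R_{n-p_1-\dots-p_5}$ is $O(m^5R_n)$. Also $\sum_{p>m/2}\omega(p)\ll1/m$. So the right-hand side is $O(R_n)$.
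\end{proof}

The lemma implies that if $B\in\cA_{14/5}$ has no terms of degree less than $3$, then
\begin{equation}\label{e: absorb}
\big|[x^n]B(x)R(x)\big|\ll\|B\|_{14/5}\,R_n.
\end{equation}

\begin{prop}\label{p: sym upper}
If $G=S_n$ or $A_n$, where $n\geq5$, then $\Sigma_S(G)\ll n!\,Q(G)$.
\end{prop}

\begin{proof}
Since $1/m!\leq2\omega(1)^m$, the bound \eqref{e: type} shows that the elements of $G$ whose cycle types are admissible prime partitions can be covered by $2\,n!\,Q(G)$ solvable subgroups.

Any other element preserves a set of $t\geq4$ points on which it acts as one of the cycles of Lemma~\ref{l: cheap}. We cover it using that lemma on these $t$ points, and \eqref{e: E} on the other $n-t$ points. The number of subgroups used is $O(n!\,[x^n]B(x)E(x))$, where
\[
B(x)=\sum_{t\text{ composite}}2^{-\sqrt t}x^t+\sum_{t=4,8,16,\dots}\frac{\log t}{t^3}\,x^t.
\]
The second sum is over powers of $2$ and $14/5<3$, so $B\in\cA_{14/5}$. Each coefficient of $E$ is at most the corresponding coefficient of $B_1R$, where
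\[
B_1(x)=\exp\Big(x+\frac{x^2}2+\sum_{t\text{ composite}}2^{-\sqrt t}x^t\Big)\in\cA_{14/5}.
\]
Applying \eqref{e: absorb} to $BB_1$, we obtain $[x^n]BE\ll R_n\leq Q(G)$.
\end{proof}

\begin{prop}\label{p: sym lower}
If $G=S_n$ or $A_n$, where $n\geq5$, then $\sigma_S(G)\gg n!\,Q(G)$.
\end{prop}

\begin{proof}
The weights of all prime partitions have generating function $R(x)(1+x^2/2)/(1-x/2)$. So by \eqref{e: absorb}, if $kt\geq3$, then the prime partitions of $n$ with at least $k$ parts equal to $t$ have total weight
\[
O\big(\omega(t)^k(kt)^{14/5}R_n\big).
\]
For $k=2$ this is $O(t^{-6/5}R_n)$. We can therefore fix an absolute constant $M\geq3$ such that the prime partitions of $n$ with a repeated part greater than $M$ have total weight at most $R_n/4$. We can then fix an absolute constant $k$ such that those in which some part $t\leq M$ occurs at least $k$ times also have total weight at most $R_n/4$. Let $\Lambda$ be the set of admissible cycle types of elements of $G$ that are of neither kind. Its total weight is at least $Q(G)/2$.

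Let $L=kM^2$. In a partition $\lambda\in\Lambda$, the parts not exceeding $M$ have sum at most $L$, and the other parts are distinct primes. Let $T(\lambda)$ be the partition formed by the parts greater than $L$. The omitted parts have sum at most $L+L^2$, so each partition $T$ arises from $O(1)$ members of $\Lambda$. Summing over the partitions $T$ that arise, we get $\sum\omega(T)\gg Q(G)$.

Given such a partition $T$, with sum $s$, consider the subgroups of $S_n$ generated by disjoint cycles whose lengths are the parts of $T$. There are $n!\,\omega(T)/(n-s)!\gg n!\,\omega(T)$ of them. For each one, choose an element of $G$ with cycle type in $\Lambda$ whose cycles of length greater than $L$ generate that subgroup. In all we have chosen $\gg n!\,Q(G)$ elements, and we claim that they form a non-solvable subset.

Suppose that two chosen elements $g$ and $h$ generate a solvable group. Let $c$ be a cycle of $g$ of length greater than $L$. Its support must meet that of a cycle $c'$ of $h$ of length greater than $M$. Now $c$ is a power of $g$ and $c'$ is a power of $h$. Furthermore, if the length of $c$ is a Mersenne prime, then $g$ has no fixed points, by admissibility. So $\langle c\rangle=\langle c'\rangle$, by Lemma~\ref{l: overlap}. The same holds with $g$ and $h$ interchanged. Hence $g$ and $h$ were chosen for the same subgroup, and $g=h$.
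\end{proof}

Theorem~\ref{t: sym} follows from Propositions~\ref{p: sym upper} and~\ref{p: sym lower}, since $\sigma_S(G)\leq\Sigma_S(G)$.

\begin{proof}[Proof of Corollary~\ref{c: gaps}]
Taking $m=n$ in Lemma~\ref{l: shift} gives $Q(G)\geq R_n\gg n^{-14/5}$. It follows that, for any odd prime $p'\leq n-3$,
\begin{equation}\label{e: gap}
Q(G)\geq\omega(p')R_{n-p'}\gg n^{-2}(n-p')^{-3}.
\end{equation}
This gives the bound $\Sigma_S(G)\gg(n-2)!/d^3$ when $d\geq4$. When $d\leq3$, the cycle type of a $p$-cycle is admissible outside the excluded cases, and this gives the same bound.

For the upper bound we use \eqref{e: E}. Differentiating $E$ gives
\begin{equation}\label{e: rec}
ne_n=\sum_{t=1}^ntw_te_{n-t}.
\end{equation}
Here $tw_t\ll1/t$, and $\sum e_k=E(1)$ is finite. Splitting the sum at $t=n/2$, we find that $ne_n\ll(\log n)\max_{k\geq n/2}e_k+1/n$. Starting from $e_n\ll1$ and applying this three times gives $e_n\ll n^{-2}$. Now return to \eqref{e: rec}. The terms with $t\leq n/2$ or $t$ composite contribute $O(n^{-2}\log n)$. The remaining terms have $n-t\geq d-1$, so they contribute $O(1/(nd))$. Since $d\ll n^{3/5}$, we conclude that $e_n\ll1/(n^2d)$.

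The last assertion follows from this upper bound and \eqref{e: gap}.
\end{proof}

We finish this section by showing that the ratio $\rho(G)=\Sigma_S(G)/\sigma_S(G)$ does not converge along the alternating groups.

\begin{prop}\label{p: limit}
For each $m\geq1$, the number $\rho(A_m)$ is the limit of a subsequence of $(\rho(A_n))$. In particular, this is true of $1$ and $5/4$.
\end{prop}

\begin{proof}
Let $K>m$. By the Chinese remainder theorem and Dirichlet's theorem, there is a prime $p>K$ with $p\equiv1\pmod4$ and with no other prime within distance $K$ of $p$. Let $n=p+m$. Repeating the last estimate for $e_n$ with $w_p$ replaced by $0$, we see that the elements of $A_n$ without a $p$-cycle can be covered by $O((n-2)!/K)$ solvable subgroups.

The other elements fall into $Z=n!\,\omega(p)/m!\geq(n-2)!/m!$ sets of the form $(\langle c\rangle\setminus\{1\})\times A_m$, where $c$ is a $p$-cycle. Since $p>n/2$ and $p$ is not a Mersenne prime, Lemma~\ref{l: overlap} shows that a solvable subgroup meets at most one of these sets. Projecting onto $A_m$, we see that each set needs exactly $\Sigma_S(A_m)$ solvable subgroups to cover it, and that its largest non-solvable subset has size $\sigma_S(A_m)$. Hence
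\[
\Sigma_S(A_n)=Z\big(\Sigma_S(A_m)+O_m(1/K)\big),\qquad \sigma_S(A_n)=Z\big(\sigma_S(A_m)+O_m(1/K)\big).
\]
Now let $K\to\infty$. Finally, $\rho(A_1)=1$, and it is known that $\Sigma_S(A_5)=10$ and $\sigma_S(A_5)=8$ (see \cite[Section~2]{AFS}, noting that all proper subgroups of $A_5$ are solvable).
\end{proof}

\section{Solvable covers of simple groups of Lie type}\label{s: lie}

In this section we prove Theorem~\ref{t: simple}, by showing that both of our numbers are close to the number of elliptic maximal tori. We keep the notation of the introduction, and refer to \cite{carter,MT} for standard facts about groups of Lie type.

If $\bT$ is an $F$-stable maximal torus of $\bG$, with character lattice $X(\bT)$, then $F$ acts on $X(\bT)\otimes\mathbb R$ as $qw$. Here $w\in W\phi$ is defined up to conjugation by $W$, and is called the \emph{type} of $\bT$. Types classify the tori up to conjugation by $\bG^F$, and $|\bT^F|=\det(q-w)$. For a $W$-invariant subset $\mathcal W$ of $W\phi$, the number of $F$-stable maximal tori with type in $\mathcal W$ is
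\begin{equation}\label{e: tori}
\tau(\mathcal W)=\frac{|\bG^F|}{|W|}\sum_{w\in\mathcal W}\frac1{\det(q-w)}.
\end{equation}
By a theorem of Steinberg, $\tau(W\phi)=q^{2N}$. The order formula gives $|\bG^F|\asymp q^{2N+r}$ and $|\bG^F|=(1+O(1/q))q^{2N+r}$.

Let $\cE$ be the set of elliptic elements of $W\phi$. It is not empty, as it contains the twisted Coxeter elements. A torus has type in $\cE$ if and only if it lies in no proper $F$-stable parabolic subgroup, and we then call it \emph{elliptic}.

We use the Borel--Tits theorem \cite{BT} in the following form. If $U$ is a non-trivial closed unipotent subgroup (possibly finite) of a connected reductive group, then there is a proper parabolic subgroup that is stable under every bijective endomorphism stabilizing $U$. A parabolic subgroup containing a regular semisimple element also contains the unique maximal torus through that element. Consequently,
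\begin{equation}\label{e: Op}
\text{if $H\leq\bG^F$ contains a regular element of an elliptic torus, then $O_p(H)=1$.}
\end{equation}

All our lower bounds rest on the next lemma. For a linear map $g$, let $\nu(g)$ be the codimension of its fixed space.

\begin{lem}\label{l: commute}
For each positive integer $L$ there is a positive integer $m=m(L)$ with the following property. Let $H$ be a finite solvable linear group in characteristic $p$, of any dimension, with $O_p(H)=1$. Let $X$ be the set of elements $g\in H$ whose order is a prime different from $p$ and greater than $2\nu(g)+1$. Let $Y$ be the set of $p'$-elements $h\in H$ with $\nu(h)\leq L$. Then $X\cup\{h^m:h\in Y\}$ generates an abelian group.
\end{lem}

\begin{proof}
By the Fong--Swan theorem \cite[Theorem~38]{serre}, every Brauer character of a solvable group is the restriction of an ordinary character to the $p'$-elements. So $H$ has a complex representation in which each $p'$-element has the same value of $\nu$ as before. Its kernel is a normal $p$-subgroup, and hence is trivial. From now on we use this representation. Any two elements $g$ and $h$ generate a group that acts faithfully on a complement to its fixed space, and this complement has dimension at most $\nu(g)+\nu(h)$.

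A theorem of It\^o \cite[Chapter~14]{isaacs} states that a finite solvable complex linear group of degree less than $\ell-1$, where $\ell$ is prime, has a normal abelian Sylow $\ell$-subgroup. So any two elements of $X$ of the same order commute. The set $X$ is closed under conjugation, so its elements of order $\ell$ generate a normal abelian $\ell$-subgroup of $H$. Therefore $\langle X\rangle$ is abelian and normal.

An element $h\in Y$ permutes the weight spaces of $\langle X\rangle$. Each cycle of this permutation has length at most $\nu(h)+1$, so $h^{(L+1)!}$ preserves every weight space, and hence centralizes $X$. Finally, by Jordan's theorem, a finite complex linear group of degree at most $2L$ has a normal abelian subgroup of index at most some number $J=J(L)$. So the $(J!)$th powers of any two elements of $Y$ commute. We take $m=(L+1)!\,J!$.
\end{proof}

To apply this for large $q$, we need elements whose $m$th powers are regular.

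\begin{lem}\label{l: generic}
Let $\bT$ be a torus such that $F$ acts on $X(\bT)\otimes\mathbb R$ as $q$ times an isometry. Let $\chi_1,\dots,\chi_k$ be non-zero elements of $X(\bT)$, each at most $c$ times as long as the shortest non-zero element. If $q-1>kc$, then some element of $\bT^F$ lies in the kernel of no $\chi_i$.
\end{lem}

\begin{proof}
The character group of $\bT^F$ is $X(\bT)/(F-1)X(\bT)$. If $\chi_i$ has order $a$ on $\bT^F$, then $a\chi_i=(F-1)\psi$ for some $\psi\neq0$, and comparing lengths gives $a\geq(q-1)/c>k$. So each of the $k$ kernels has index greater than $k$ in $\bT^F$.
\end{proof}

\begin{prop}\label{p: bounded}
If $q$ is sufficiently large in terms of $r$, then $\sigma_S(G_0)\geq\tau(\cE)$.
\end{prop}

\begin{proof}
Let $\bG$ act on its Lie algebra, and let $m=m(\dim\bG)$. The index $d=|\bG^F:G_0|$ is bounded in terms of $r$. For each elliptic torus $\bT$, apply Lemma~\ref{l: generic} to the roots multiplied by $dm|W|$, and take the $d$th power of the resulting element. This gives $t\in\bT\cap G_0$ such that $t^{m|W|}$ is regular.

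Suppose that the elements $t$ and $t'$ chosen for $\bT$ and $\bT'$ generate a solvable group. By \eqref{e: Op} and Lemma~\ref{l: commute}, $t^m$ and $t'^m$ commute. So $t'^m$ normalizes $C_\bG(t^m)^\circ=\bT$, and the regular element $t'^{m|W|}$ lies in $\bT$. Hence $\bT=\bT'$.
\end{proof}

Now suppose that $r\geq9$, so that $G_0$ is classical. Let $\widetilde W$ be the group generated by $W$ and the symmetries of the Dynkin diagram. We recall the descriptions of $W\phi$ and $\cE$.
\begin{itemize}[leftmargin=20pt]
\item In type $A$, put $n=r+1$. Then $\widetilde W=S_n\times\{\pm1\}$, and the cycles of an element are those of its underlying permutation. In the linear case, $W\phi=S_n$, the elliptic elements are the $n$-cycles, and $\det(q-w)=(q-1)^{-1}\prod(q^j-1)$, where $j$ runs over the lengths of the cycles of $w$. In the unitary case, $W\phi=-S_n$, the elliptic elements are those whose cycles all have odd length, and $\det(q-w)=(q+1)^{-1}\prod(q^j-(-1)^j)$.
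\item In types $B$, $C$ and $D$, the group $\widetilde W$ consists of the signed permutations of $r$ coordinates. In types $B$ and $C$ we have $W\phi=\widetilde W$, and in type $D$ the coset $W\phi$ is specified by the parity of the number of negative cycles. The elliptic elements are those whose cycles are all negative. A positive $j$-cycle contributes a factor $q^j-1$ to $\det(q-w)$, and a negative $j$-cycle contributes $q^j+1$.
\end{itemize}

For $0\leq k\leq M$, let $\cE(M,k)$ be the set of elliptic elements in which each cycle length greater than $M$ occurs at most once, and each other length occurs at most $k$ times. The formulae above show that
\begin{equation}\label{e: det}
\det(q-w)\geq(1-1/q)q^r\quad(w\in\cE),\qquad \det(q-w)\leq(1+O_M(1/q))q^r\quad(w\in\cE(M,k)).
\end{equation}

To count these elements we use the following observation. Let $B\in\cA_{1/2}$, and let $P$ be a power series.
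\begin{equation}\label{e: transfer}
\begin{gathered}
\text{If $\sqrt n\,[x^n]P$ is bounded, then so is $\sqrt n\,[x^n]BP$.}\\
\text{If $\sqrt n\,[x^n]P\to c$, then $\sqrt n\,[x^n]BP\to cB(1)$.}
\end{gathered}
\end{equation}
This follows by dominated convergence from the inequality $n+1\leq(i+1)(n-i+1)$, for $0\leq i\leq n$.

\begin{lem}\label{l: weyl}
For non-linear classical groups, $\varepsilon\asymp r^{-1/2}$. For all classical groups and each fixed $M\geq 2$,
\[
\liminf_{r\to\infty}\frac{|\cE(M,0)|}{|\cE|}>0\qquad\text{and}\qquad\liminf_{r\to\infty}\frac{|\cE(M,M)|}{|\cE|}\geq1-\frac2M.
\]
\end{lem}

\begin{proof}
The linear case is trivial. In types $B$, $C$ and $D$, let $a_j=1/(2j)$. In the unitary case, let $a_j=1/j$ for odd $j$ and $a_j=0$ for even $j$. Then $P(x)=\exp(\sum a_jx^j)$ is equal to $(1-x)^{-1/2}$ or $(1+x)(1-x^2)^{-1/2}$, respectively. In both cases $\sqrt n\,[x^n]P$ has a positive limit. By the formula for the size of a conjugacy class, $\varepsilon=[x^r]P$ in types $B$ and $C$, and $\varepsilon=[x^{r+1}]P$ in the unitary case.

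To count $\cE(M,k)$ in place of $\cE$, we multiply $P$ by $B=\prod_jB_j$, where
\[
B_j(x)=\exp(-a_jx^j)\sum_{i=0}^{k_j}\frac{(a_jx^j)^i}{i!},
\]
with $k_j=k$ for $j\leq M$ and $k_j=1$ for $j>M$. We have $\|B_j-1\|_{1/2}\ll j^{-3/2}$ for $j>M$, so $B\in\cA_{1/2}$ and $B(1)>0$. Also $B_j(1)\geq1-a_j^{k_j+1}/(k_j+1)!$, so $B(1)\geq1-2/M$ when $k=M$. The result now follows from \eqref{e: transfer}.

In type $D$ we impose the parity condition by adding or subtracting the series in which every $a_j$ is replaced by $-a_j$. That series is $(1-x)^{1/2}$ times an element of $\cA_{1/2}$. By \eqref{e: transfer}, it contributes $o(r^{-1/2})$.
\end{proof}

This proof also gives the entries of Table~\ref{table1}.

Stewart \cite{stewart} proved that if $a$ is a prime power and $e$ exceeds an absolute constant, then the cyclotomic value $\Phi_e(a)$ has a prime factor greater than $e\exp(\log e/(104\log\log e))$. We can therefore fix an absolute constant $M_0\geq9$ such that, for every prime power $a$ and every $e>M_0$, there is a prime
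\[
\ell(a,e)>2e+1
\]
modulo which $a$ has multiplicative order $e$.

\begin{prop}\label{p: large}
Suppose that $r>M\geq M_0$. Then $\sigma_S(G_0)\geq\tau(\cE(M,0))$. If $q$ is sufficiently large in terms of $M$, then $\sigma_S(G_0)\geq\tau(\cE(M,M))$.
\end{prop}

\begin{proof}
We may replace $G_0$ by the corresponding group $I=\SL(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\Omega(V)$, where for even $q$ we identify $\Omega_{2r+1}(q)$ with $\mathrm{Sp}_{2r}(q)$. Maximal tori correspond under isogeny, and \eqref{e: Op} holds in $I$.

Let $\bT$ have type in $\cE(M,0)$ or $\cE(M,M)$, with cycle lengths $\lambda_1,\lambda_2,\dots$. Put $e_i=\lambda_i$ in the linear case and $e_i=2\lambda_i$ otherwise. Then $V$ is a direct sum of spaces $V_i\cong\F_{q^{e_i}}$, together with a $1$-space in the odd-dimensional orthogonal case. The group $\bT^F$ consists of the maps of determinant $1$ that multiply each $V_i$ by a non-zero element of $\F_{q^{e_i}}$ and fix the extra $1$-space pointwise. In the non-linear cases the sum is orthogonal, and the multiplier on $V_i$ is required to have order dividing $q^{\lambda_i}+1$.

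For each $i$ with $\lambda_i>M$, let $t_i$ act on $V_i$ as a multiplier of order $\ell_i=\ell(q,e_i)$, and trivially on the other summands. Since $\ell_i$ is odd and does not divide $q^2-1$, we have $t_i\in\bT\cap I$. The primes $\ell_i$ are distinct, $\ell_i>2\nu(t_i)+1$, and $t_i$ has distinct eigenvalues on $V_i$.

Let $V_0$ be the sum of the remaining summands. Its dimension is at most $L=2M^3+1$. Let $m=m(L)$. We choose $t_0\in\bT\cap I$, acting trivially on the summands outside $V_0$, such that $t_0^m$ has distinct eigenvalues on $V_0$. If $\dim V_0\leq1$, as is the case for types in $\cE(M,0)$, then we take $t_0=1$. Otherwise $q$ is large in terms of $M$, and we apply Lemma~\ref{l: generic} to the maximal torus that $\bT$ determines in the classical group on $V_0$. We use the characters $2m(\mu-\mu')$, where $\mu$ and $\mu'$ are different weights on $V_0$, and we let $t_0$ be the square of the element obtained.

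The order of $t_0$ divides $\prod_{j\leq M}(q^j+1)$, so it is coprime to every $\ell_i$. Hence $t_0$ and all the $t_i$ are powers of $t=t_0\prod t_i$. The element $t_*=t_0^m\prod t_i$ is also a power of $t$, and it has distinct eigenvalues on $V$.

Suppose that the elements $t$ and $t'$ chosen for $\bT$ and $\bT'$ generate a solvable group $H$. Then $O_p(H)=1$ by \eqref{e: Op}, so $t_*$ and $t'_*$ commute, by Lemma~\ref{l: commute}. They therefore have the same eigenspaces over the algebraic closure, and $\bT=\bT'$.
\end{proof}

We turn to upper bounds, with $r$ arbitrary again. It is convenient to treat the whole of $A=\Aut(G_0)$ at once. Let $\widetilde A$ be the group of abstract automorphisms $y$ of $\bG$ such that $y$ commutes with $F$, and $y$ or $y^{-1}$ is a morphism. By \cite[Theorem~2.5.4]{GLS}, restriction to $G_0$ gives an isomorphism $\widetilde A/\langle F\rangle\cong A$. In particular, $A$ permutes the $F$-stable closed subgroups of $\bG$. Also $\widetilde A/\bG^F$ is solvable.

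Let $y\in\widetilde A$ and $\Gamma=\langle y,F\rangle$. This group is abelian, and $\Gamma/\langle F\rangle$ is finite and cyclic. So
\[
\Gamma=\langle F'\rangle\times\langle z\rangle,
\]
where $F'$ is a Steinberg endomorphism and $z$ is an automorphism of finite order of the algebraic group $\bG$. If $y\in\bG^F$, then we take $F'=F$ and $z=y$.

\begin{lem}\label{l: pair}
Let $\bP$ be minimal among the $\Gamma$-stable parabolic subgroups of $\bG$, allowing $\bP=\bG$, and let $\bL=\bP/R_u(\bP)$. Then $\bC=C_\bL(z)^\circ$ is a torus, and $\bT=C_\bL(\bC)$ is a $\Gamma$-stable maximal torus of $\bL$. If $y\in\bG^F$, then $y\in\bP$ and the image of $y$ in $\bL$ lies in $\bT$.
\end{lem}

\begin{proof}
The group $\bC$ has an $F'$-stable Borel subgroup, by the Lang--Steinberg theorem. The unipotent radical of this Borel subgroup is $\Gamma$-stable. Since $\bL$ has no proper $\Gamma$-stable parabolic subgroup, the Borel--Tits theorem shows that the radical is trivial. So $\bC$ is a torus.

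It follows that $\bT$ is connected, reductive and $\Gamma$-stable. Its derived group meets the central torus $\bC$ in a finite group, so $z$ has only finitely many fixed points on the derived group. A connected linear algebraic group that has an automorphism with finitely many fixed points is solvable (see \cite[Section~10]{steinberg} or \cite{winter}). Hence $\bT$ is a torus, and it is maximal because it is the centralizer of a torus. Finally, if $y\in\bG^F$, then $y\in N_\bG(\bP)=\bP$, and its image centralizes $\bC$.
\end{proof}

By a \emph{pair} $(\bP,\bT)$ we mean an $F$-stable parabolic subgroup $\bP$ together with an $F$-stable maximal torus $\bT$ of $\bL=\bP/R_u(\bP)$. Lemma~\ref{l: pair} assigns to each element of $A$ a pair that it stabilizes. Given a pair, let $D=\dim R_u(\bP)$, let $w$ be the type of $\bT$, and let $H$ be the preimage of $\bT^F$ in $\bP^F$. Then $H$ is a solvable group of order $q^D|\bT^F|$, and it contains every element of $\bG^F$ to which the pair is assigned.

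Let $K$ be the stabilizer of the pair in $\widetilde A$. Each element of $K$ acts on $X(\bT)\otimes\mathbb R$ as a positive multiple of an isometry that commutes with $w$. Discarding the scalar gives an action of $K$ by isometries. The kernel of this action meets $\bG^F$ in $H$, so it is solvable. Hence \emph{any solvable cover of the image of $K$ gives a solvable cover of the stabilizer of the pair in $A$}.

The elements of $K$ that act trivially on the Dynkin diagram of $\bG$ form a subgroup of index at most $6$. Their images lie in the centralizer of $w$ in the Weyl group of $\bL$, which has order $|K\cap\bG^F:H|$. We cover the image of $K$ by its cyclic subgroups, and multiply by the number $|\bG^F:K\cap\bG^F|$ of conjugates of the pair. This shows that the stabilizers in $A$ of all the pairs in one $\bG^F$-class can be covered by at most
\begin{equation}\label{e: class}
6\,|\bG^F:H|\ll q^{2N-D}\Big(\frac q{q-1}\Big)^r
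\end{equation}
solvable subgroups.

\begin{prop}\label{p: parabolic}
The elements of $A$ that stabilize a proper $F$-stable parabolic subgroup of $\bG$ can be covered by $O(q^{2N-1}/r)$ solvable subgroups.
\end{prop}

\begin{proof}
These elements are assigned pairs with $D\geq1$. For bounded $r$, there are boundedly many classes of pairs, and the result follows from \eqref{e: class}. So assume that $r$ is large.

Suppose that $\bP$ corresponds to the deletion of $k\geq1$ nodes from the Dynkin diagram. There are at most $r^k$ choices for these nodes. The Weyl group of $\bL$ has at most $k+2$ irreducible factors, each with $\exp(O(\sqrt r))$ conjugacy classes, and the number of classes of tori $\bT$ is at most the number of conjugacy classes of this Weyl group. So there are $\exp(O(k\sqrt r))$ classes of pairs for each $k$.

Let $h$ be the Coxeter number of $\bG$. Then $N=rh/2$, whereas $\bL$ has at most $(r-k)h/2$ positive roots. Hence $D\geq kh/2\geq kr/2$. Inspecting the maximal parabolic subgroups of the classical groups, we also see that $D\geq2r-2$, with one exception: $G_0=\PSL_{r+1}(q)$ and $\bP$ is the stabilizer of a point or a hyperplane. Outside this case, averaging the two bounds gives $D\geq r-1+kr/4$, so \eqref{e: class} is $O(q^{2N-kr/4})$. In the exceptional case $k=1$ and $D=r$, and the same estimate holds provided that $q\geq3$. All these classes together need at most
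\[
q^{2N}\sum_{k\geq1}\exp(O(k\sqrt r))\,q^{-kr/4}\ll q^{2N-r/5}
\]
subgroups, which is within the stated bound.

This leaves the exceptional case with $q=2$. Here the stabilizer of $\bP$ in $A$ lies in $G_0=\bG^F$, so one subgroup $H$ for each pair is enough. By Steinberg's count of tori, the number of such pairs is $2(2^{r+1}-1)2^{2(N-r)}\ll2^{2N-r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: simple}]
If $y\in G_0$ lies in no proper $F$-stable parabolic subgroup, then by Lemma~\ref{l: pair} it lies in an $F$-stable maximal torus, which must be elliptic. So Proposition~\ref{p: parabolic} gives
\[
\Sigma_S(G_0)\leq\tau(\cE)+O(q^{2N-1}/r)\leq(1+O(1/q))\,\varepsilon q^{2N}.
\]
For the second inequality we have used \eqref{e: tori} and $\varepsilon\gg1/r$, together with \eqref{e: det} when $r\geq9$, and $\det(q-w)\geq(q-1)^r$ when $r\leq8$.

For bounded $r$, Proposition~\ref{p: bounded} and \eqref{e: tori} give $\sigma_S(G_0)\geq(1-o(1))\varepsilon q^{2N}$ as $q\to\infty$. For large $r$ and all $q$, Proposition~\ref{p: large}, Lemma~\ref{l: weyl} and \eqref{e: det} give $\sigma_S(G_0)\geq\tau(\cE(M_0,0))\gg\varepsilon q^{2N}$. This proves the first assertion, since finitely many groups can be absorbed into the constant.

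For the second assertion, fix $M\geq M_0$. If $r$ and $q$ are both large in terms of $M$, then the same three results give $\sigma_S(G_0)\geq\tau(\cE(M,M))\geq(1-3/M)\varepsilon q^{2N}$. The remaining ranks are bounded in terms of $M$, so for them this lower bound on $\sigma_S(G_0)$ also holds when $q$ is large in terms of $M$. As $M$ is arbitrary, the proof is complete.
\end{proof}

\section{Solvable covers of almost simple groups}\label{s: almost}

Here we prove Theorems~\ref{t: almost} and~\ref{t: main}. An outer automorphism that stabilizes no proper parabolic subgroup need not stabilize an elliptic torus, so we must find out which other tori can occur. Until the final two proofs we assume that $r\geq9$. The \emph{kind} of a cycle is the parity of its length in type $A$, and its sign in types $B$, $C$ and $D$.

\begin{lem}\label{l: outer}
Let $y\in\widetilde A$ be assigned a pair $(\bG,\bT)$, and let $w$ be the type of $\bT$. Then one of the following holds.
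\begin{enumerate}
\item The group $G_0$ is linear, and all cycles of $w$ have the same length.
\item There is a kind such that, for each $j\geq2$, the number of $j$-cycles of $w$ of that kind is different from $1$.
\end{enumerate}
If $G_0$ is linear, then $w$ has at most $3(q-1)$ cycles of length $1$, and \textup{(i)} holds whenever $y$ induces an element of $\PGaL_n(q)$.
\end{lem}

\begin{proof}
Let $u,v\in\widetilde W$ be the isometries induced by $F'$ and $z$. They commute, and $w=u^ev^i$ for some integers $e$ and $i$. They fix no common non-zero vector, since such a vector would define a proper $\Gamma$-stable parabolic subgroup. Because $C_\bG(\bC)=\bT$, the isometry $v$ fixes a vector lying on no root hyperplane, so it preserves a Weyl chamber. Hence $v=1$, or the type is $D$ and $v$ changes the sign of one coordinate, or the type is $A$ and $v=-\pi$, where $\pi$ is an involution in $S_n$ with at most one fixed point.

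Consider types $B$, $C$ and $D$. If $v\neq1$, then the coordinate whose sign it changes is a cycle of length $1$ for both $u$ and $w$, and we ignore it. All other cycles of $u$ are negative, and $w$ acts on them as $u^e$. A negative $j$-cycle permutes $2j$ vectors cyclically, and its $j$th power is $-1$. If $e$ is odd, then its $e$th power has only negative cycles. If $e$ is even, then its $e$th power has either no negative cycles, or an even number of negative cycles of equal length. So (ii) holds.

Now consider type $A$. If $v=1$ and $u\in S_n$, then $u$ is an $n$-cycle, and (i) holds. This is the only possibility when $G_0$ is linear and $y$ induces an element of $\PGaL_n(q)$, because then $\Gamma$ acts trivially on the Dynkin diagram. If $v=1$ and $u\in-S_n$, then all cycles of $u$, and hence of $w$, have odd length, so (ii) holds.

If $v=-\pi$, then after replacing $F'$ by $F'z$ if necessary, we may assume that $u\in S_n$. For each orbit $O$ of $u$, the difference between the characteristic vectors of $O$ and $O^\pi$ is fixed by $u$ and $v$. So $O^\pi=O$, and $\pi$ acts on $O$ as a power of $u$. Unless $O$ consists of the fixed point of $\pi$, it follows that $|O|$ is even, and that $O$ is either a single cycle of $w$ or a union of several cycles of equal length. So no odd length $j\geq3$ occurs exactly once, and (ii) holds.

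It remains to bound the number of cycles of length $1$ in the linear case. Let $s=z$ if $v=1$, and $s=z^2$ otherwise. Then $s$ centralizes $\bT$ and commutes with $F$, so $s\in\bT^F$. Lift $s$ to $\GL_n(q)$. Each cycle of $w$ of length $1$ contributes an eigenvalue of $s$ in $\F_q^\times$. So it is enough to show that no eigenvalue has multiplicity greater than $3$.

If $v=1$, then the eigenvalues are distinct, since $\bC$ is a torus. Suppose that $v=-\pi$ and that some eigenvalue has multiplicity at least $4$. Among the corresponding coordinates we can find $a$ and $b$ such that $a,b,a^\pi,b^\pi$ are all different. Let $U$ be the root subgroup in position $(a,b)$. Then $z^2$ centralizes $U$, and $U$ commutes with $z(U)$, which is the root subgroup in position $(b^\pi,a^\pi)$. So $\{g\,z(g):g\in U\}$ is a non-trivial connected unipotent subgroup of the torus $\bC$, a contradiction.
\end{proof}

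\begin{prop}\label{p: outer upper}
We have $\Sigma_S(A)\ll q^{2N}/\sqrt r$. If $G_0$ is linear, then $\Sigma_S(\PGaL_n(q))\ll q^{2N}/r$.
\end{prop}

\begin{proof}
By Proposition~\ref{p: parabolic}, we need only cover the stabilizers of the tori $\bT$ in Lemma~\ref{l: outer}. As we saw in Section~\ref{s: lie}, one such stabilizer can be covered by $\Sigma_S(C_{\widetilde W}(w))$ solvable subgroups. Sort the cycles of $w$ into sets according to length and kind, and write $j$ for the common length and $m$ for the number of cycles in a typical set. The group $C_{\widetilde W}(w)$ has an abelian normal subgroup with quotient $\prod S_m$, so $\Sigma_S(C_{\widetilde W}(w))\leq\prod\Sigma_S(S_m)$. Put $s_m=\Sigma_S(S_m)/m!$. Then $s_0=s_1=1$ and $s_m\leq1$, and $s_m\ll m^{-2}$ by Corollary~\ref{c: gaps}.

Let $\delta=1$ in type $A$, and $\delta=1/2$ otherwise. The proportion of $W\phi$ with a given cycle type is at most $2\prod(\delta/j)^m/m!$. Also $\det(q-w)\gg q^r\prod(1-2^{-j})^m$. In type $A$ the factor with $j=1$ may be omitted from this last product. This is clear in the unitary case, and in the linear case it holds because $(1-1/q)^{3(q-1)}\gg1$. Define
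\[
b_1=1,\qquad b_j=\frac{\delta}{j(1-2^{-j})}\leq\frac23\quad(j\geq2).
\]
By \eqref{e: tori}, the stabilizers of all tori of the given cycle type can be covered by $O(q^{2N}\prod s_mb_j^m)$ solvable subgroups. We must sum the product $\prod s_mb_j^m$ over the cycle types allowed by Lemma~\ref{l: outer}.

In case (i) of that lemma, we have $b_j\leq2/j=2m/n$, so the sum is
\[
\sum_{jm=n}s_mb_j^m\leq s_n+\sum_{m\geq1}\frac{2m}n\Big(\frac23\Big)^{m-1}\ll\frac1n.
\]
This proves the second assertion.

In case (ii), fix the kind, and call it restricted. The sum is at most the coefficient of $x^n$ (in type $A$) or $x^r$ (otherwise) in a product of series $\sum_ms_mb_j^mx^{jm}$. There is one factor for each possible length and kind, and the term $m=1$ is omitted when $j\geq2$ and the kind is restricted. The factors with $j=1$ lie in $\cA_{1/2}$, because $s_m\ll m^{-2}$. For $j\geq2$, a factor of the restricted kind has the form $B_j$, and a factor of the other kind has the form $\exp(\delta x^j/j)B_j$, where in both cases $\|B_j-1\|_{1/2}\ll j^{-3/2}$. So the product is an element of $\cA_{1/2}$, independent of $q$ and $r$, multiplied by one of
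\[
(1-x)^{-1/2},\qquad(1-x^2)^{-1/2},\qquad(1+x)(1-x^2)^{-1/2}.
\]
By \eqref{e: transfer}, the required coefficient is $O(r^{-1/2})$.
\end{proof}

\begin{prop}\label{p: correlation}
Suppose that $G$ has socle $\PSL_n(q)$, that $G\not\leq\PGaL_n(q)$, and that $n$ is sufficiently large. Then $\sigma_S(G)\gg q^{2N}/\sqrt r$.
\end{prop}

\begin{proof}
The elements of $A$ outside $\PGaL_n(q)$ are the correlations of the projective space of $V=\F_q^n$. Each has the form $U\mapsto U^\perp$ for a non-degenerate $\theta$-sesquilinear form, where $\theta\in\Aut(\F_q)$, and those with a given $\theta$ make up a coset of $\PGL_n(q)$. Taking an odd power of a correlation in $G$, we find one for which the order of $\theta$ is a power of $2$. Fix this $\theta$, and let $\F_{q_0}$ be its fixed field.

We use the following tori. If $\theta=1$, then the cycle lengths of the type are $2\lambda_1,2\lambda_2,\dots$, where the $\lambda_i$ are distinct and greater than $M_0$, together with one cycle of length $1$ if $n$ is odd. If $\theta\neq1$, then the cycle lengths are distinct odd numbers $\lambda_1,\lambda_2,\dots$ greater than $M_0$. The proportion of such permutations in $S_n$ is equal to the value of $|\cE(M_0,0)|/|W|$ for $\mathrm{PSp}_{2\lfloor n/2\rfloor}(q)$ or $\mathrm{PSU}_n(q)$, respectively. By Lemma~\ref{l: weyl}, it is $\gg r^{-1/2}$. Since $\det(q-w)\leq2q^r$, formula \eqref{e: tori} shows that there are $\gg q^{2N}/\sqrt r$ such tori.

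Each of these tori $\bT$ decomposes $V$ as a direct sum of extension fields $V_i$ of $\F_q$, whose degrees are the cycle lengths. Let $t\in\GL(V)$ act trivially on the summand of degree $1$, if there is one, and act on each other summand $V_i$ as a multiplier $\zeta_i$ of order $\ell_i=\ell(q_0,2\lambda_i)$. This is possible because the order of $q$ modulo $\ell_i$ is exactly $\dim V_i$. Then $t\in\SL(V)$, it has odd order and distinct eigenvalues, and its invariant subspaces are the sums of some of the summands. Also $\ell_i>2\dim V_i+1$.

Extend $\theta$ to an automorphism $\theta_i$ of $V_i$ that is an odd power of the map $a\mapsto a^{q_0^{\lambda_i}}$. When $\theta=1$, this map itself will do. When $\theta\neq1$, a suitable power exists because $\lambda_i$ is odd and $\theta$ generates the $2$-group $\mathrm{Gal}(\F_q/\F_{q_0})$. On a summand of degree $1$ we take $\theta_i=1$. Since $q_0^{\lambda_i}\equiv-1\pmod{\ell_i}$, the automorphism $\theta_i$ inverts $\zeta_i$. Therefore the orthogonal sum of the forms
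\[
(a,b)\longmapsto\mathrm{Tr}_{V_i/\F_q}(ab^{\theta_i})
\]
is a non-degenerate $\theta$-sesquilinear form preserved by $t$. The corresponding correlation commutes with the image $\bar t$ of $t$ in $\PSL_n(q)$, and it maps each sum of summands to the sum of the remaining ones. These two properties persist if we multiply the correlation by an element of $\bT^F$, or raise it to an odd power. Norm maps of finite fields are surjective, so $\PGL_n(q)=\bT^F\PSL_n(q)$. We therefore obtain a correlation $y\in G$, of order a power of $2$, with both properties. Let $g=y\bar t$, so that $y$ and $\bar t$ are powers of $g$.

Suppose that the elements $g$ and $g'$ chosen for $\bT$ and $\bT'$ generate a solvable group. Let $H$ be the preimage in $\GL(V)$ of $\langle g,g'\rangle\cap\PGL_n(q)$. If $O_p(H)\neq1$, then the Borel--Tits theorem gives a non-empty flag of proper non-zero subspaces of $V$ that is preserved by $g$. Any member $U$ of this flag is $t$-invariant, so $y$ maps $U$ to a complement of $U$. This is impossible within a flag. Hence $O_p(H)=1$. Now $t$ and $t'$ are products of elements of the set $X$ in Lemma~\ref{l: commute}, so they commute. Each has distinct eigenvalues, so $\bT=\bT'$.
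\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: almost}]
Suppose first that $r$ is bounded. Every element of $A$ stabilizes a pair, and there are boundedly many classes of pairs, so $\Sigma_S(G)\ll q^{2N}$ by \eqref{e: class}. Also $\sigma_S(G)\geq\sigma_S(G_0)\gg q^{2N}$, by Theorem~\ref{t: simple}.

For large $r$, the upper bounds are given by Proposition~\ref{p: outer upper}. The lower bound is given by Proposition~\ref{p: correlation} if $G_0$ is linear and $G\not\leq\PGaL_{r+1}(q)$. In all other cases it follows from $\sigma_S(G)\geq\sigma_S(G_0)$, Theorem~\ref{t: simple} and Lemma~\ref{l: weyl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}]
By the classification of finite simple groups, Theorems~\ref{t: sym} and~\ref{t: almost} between them apply to all but finitely many almost simple groups. We enlarge $C$ to allow for the exceptions.
\end{proof}

\section{Other covers and other groups}\label{s: other}

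We close by setting our results beside earlier work, beginning with some problems that they leave open.

\begin{question}\label{q: open}\leavevmode
\begin{enumerate}
\item For which almost simple groups $G$ is $\Sigma_S(G)=\sigma_S(G)$?
\item What is the least constant $C$ in Theorem~\ref{t: main}?
\item Is $\Sigma_S(G)/\sigma_S(G)$ bounded as $G$ ranges over all finite groups?
\end{enumerate}
\end{question}

The first of these is the solvable form of \cite[Question~4.1(iv)]{GKS}. Our theorems answer it up to a constant factor, and asymptotically for simple groups over large fields, but they give no exact values. For the second, the group $A_5$ shows that $C\geq5/4$, and by Proposition~\ref{p: limit} this remains so if finitely many groups are excluded.

The number $\sigma_S(G)$ has been studied as the clique number of the non-solvable graph \cite{BNN}, and in connection with covers by solvabilizers \cite{AFS}. If $G$ is a minimal simple group, then $\Sigma_S(G)$ is the least number of proper subgroups that cover $G$, and $\sigma_S(G)$ is the largest number of elements that pairwise generate $G$. Exact values of these two numbers for $\PSL_2(q)$ and the Suzuki groups can be found in the work of Lucchini and Mar\'oti \cite{LM}. For the minimal simple groups in these families, they agree with Theorem~\ref{t: simple}, in which $\varepsilon=1/2$. We know of no earlier determination of the order of magnitude of $\Sigma_S$ or $\sigma_S$ for symmetric groups, or for groups of Lie type of unbounded rank.

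The closest earlier results concern other classes of subgroups. For abelian covers of $S_n$, Brown \cite{brown1,brown2} showed that the ratio of the two numbers is bounded, and that it exceeds $1$ for $n\geq15$. For nilpotent covers, Gill, Kimeu and Short \cite{GKS} showed that the ratio equals $1$ for $S_n$ and exceeds $1$ for $A_n$ when $n\geq32$. Their formula is a sum over partitions into distinct parts, obtained from elements that lie in a unique maximal nilpotent subgroup, and it was the model for Theorem~\ref{t: sym}. Azad, Britnell and Gill \cite{ABG} proved that the largest non-nilpotent subset of a group of Lie type has size comparable to the number of all maximal tori, with constants depending on the rank. We have taken from their work the idea of choosing one element from each torus. In the solvable setting only the elliptic tori count, and our constants do not depend on the rank. The use of primitive prime divisors to control overgroups in classical groups is also well established; see \cite{GPPS}.

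Finally, for covers by arbitrary proper subgroups, Blackburn \cite{blackburn} asked whether the corresponding ratio tends to $1$ along the finite simple groups. Fumagalli, Garonzi and Gheri \cite{FGG} proved that it does along the alternating groups of composite degree. Theorem~\ref{t: simple} and Proposition~\ref{p: limit} show that the solvable version of Blackburn's question has a positive answer for groups of Lie type over growing fields, and a negative answer for alternating groups.

\begin{thebibliography}{99}

\bibitem{AFS} B.~Akbari, T.~Foguel and J.~Schmidt, Solvabilizer numbers of finite groups, arXiv:2403.08129.

\bibitem{ABG} A.~Azad, J.~R.~Britnell and N.~Gill, Nilpotent covers and non-nilpotent subsets of finite groups of Lie type, \emph{Forum Math.} 27 (2015); arXiv:1305.3748.

\bibitem{BNN} P.~Bhowal, D.~Nongsiang and R.~K.~Nath, Non-solvable graphs of groups, arXiv:1909.12043.

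\bibitem{blackburn} S.~R.~Blackburn, Sets of permutations that generate the symmetric group pairwise, \emph{J. Combin. Theory Ser. A} 113 (2006), 1572--1581.

\bibitem{BT} A.~Borel and J.~Tits, \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs. I, \emph{Invent. Math.} 12 (1971), 95--104.

\bibitem{brown1} R.~Brown, Minimal covers of $S_n$ by abelian subgroups and maximal subsets of pairwise noncommuting elements, \emph{J. Combin. Theory Ser. A} 49 (1988), 294--307.

\bibitem{brown2} R.~Brown, Minimal covers of $S_n$ by abelian subgroups and maximal subsets of pairwise noncommuting elements, II, \emph{J. Combin. Theory Ser. A} 56 (1991), 285--289.

\bibitem{carter} R.~W.~Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem{FGG} F.~Fumagalli, M.~Garonzi and P.~Gheri, On the maximal number of elements pairwise generating the finite alternating group, \emph{J. Combin. Theory Ser. A} 205 (2024), 105870.

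\bibitem{GKS} N.~Gill, N.~A.~Kimeu and I.~Short, Nilpotent covers of symmetric and alternating groups, arXiv preprint, 2020.

\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{GPPS} R.~Guralnick, T.~Penttila, C.~E.~Praeger and J.~Saxl, Linear groups with orders having certain large prime divisors, \emph{Proc. London Math. Soc.} 78 (1999), 167--214.

\bibitem{huxley} M.~N.~Huxley, On the difference between consecutive primes, \emph{Invent. Math.} 15 (1972), 164--170.

\bibitem{isaacs} I.~M.~Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{jia} C.~Jia, Almost all short intervals containing prime numbers, \emph{Acta Arith.} 76 (1996), 21--84.

\bibitem{lovasz} L.~Lov\'asz, On the ratio of optimal integral and fractional covers, \emph{Discrete Math.} 13 (1975), 383--390.

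\bibitem{LM} A.~Lucchini and A.~Mar\'oti, On finite simple groups and Kneser graphs, \emph{J. Algebraic Combin.} 30 (2009), 549--566.

\bibitem{MT} G.~Malle and D.~Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge University Press, 2011.

\bibitem{serre} J.-P.~Serre, \emph{Linear Representations of Finite Groups}, Springer, 1977.

\bibitem{steinberg} R.~Steinberg, \emph{Endomorphisms of Linear Algebraic Groups}, Mem. Amer. Math. Soc. 80, 1968.

\bibitem{stewart} C.~L.~Stewart, On divisors of Lucas and Lehmer numbers, \emph{Acta Math.} 211 (2013), 291--314.

\bibitem{thompson} J.~G.~Thompson, Nonsolvable finite groups all of whose local subgroups are solvable, \emph{Bull. Amer. Math. Soc.} 74 (1968), 383--437.

\bibitem{winter} D.~J.~Winter, Algebraic group automorphisms having finite fixed point sets, \emph{Proc. Amer. Math. Soc.} 18 (1967), 371--377.

\end{thebibliography}
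\end{document}
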